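\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\GE}{\mathtt{GridElim}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\floatname{algorithm}{Mechanism}

\title{Optimal Regret for Dynamic Pricing with Limited Supply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller with $k$ identical items posts prices to $n$ agents who arrive one at a time. The agents' values are drawn independently from an unknown distribution on $[0,1]$. Babaioff, Dughmi, Kleinberg and Slivkins showed that, if this distribution is regular, the seller can come within $O((k\log n)^{2/3})$ of the revenue $\OPT$ of the best offline mechanism that knows the distribution.

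We show that the optimal loss is $\Theta(\sqrt k)$, uniformly over all $n\ge k$. Our pricing strategy is deterministic and earns $\OPT-O(\sqrt{\OPT})$ on every regular distribution. The bound has no logarithmic factor, no dependence on $n$, and no constant that depends on the distribution.

We also determine the cost of guarding against irregular distributions. For $\sqrt k\le B\le k^{2/3}$, one strategy loses $O(B)$ on regular distributions and $O(k/\sqrt B)$ on all distributions. This trade-off is optimal up to constant factors.
\end{abstract}

\section{Introduction}

A winery has $k$ cases of a new vintage and expects $n$ visitors during the season. It quotes a price to each visitor and sees only whether the visitor buys. It has no data on demand, so it must learn from these answers. Each experiment uses up a visitor and possibly a case. How much revenue must the winery give up, compared with a seller who knows the demand and can hold an auction among all the visitors at once?

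Babaioff, Dughmi, Kleinberg and Slivkins~\cite{BDKS} bounded this loss by $O((k\log n)^{2/3})$ for regular demand distributions. They also obtained $O(c_F\sqrt k\log n)$, where $c_F$ depends on the distribution $F$, provided that $k/n$ is below a threshold that also depends on $F$. They asked whether the square-root rate extends to all regular distributions. We show that it does, and that $c_F$, the threshold and the logarithm can all be removed.

\xhdr{Our model.}
The model is that of~\cite{BDKS}. There are $k$ items and $n\ge k$ agents. Each agent wants one item and has a private value, drawn independently from a \emph{demand distribution} $F$ on $[0,1]$. A \emph{pricing strategy} offers a price to each agent in turn, and the agent buys if her value is at least the price. Our strategies are \emph{detail-free}: they know $k$ and $n$, but not $F$. The \emph{offline benchmark} $\OPT$ is the expected revenue of the optimal auction for $F$~\cite{Mye81}. The \emph{regret} of a strategy is $\OPT$ minus its expected revenue. All constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and $k_0$ denotes a sufficiently large absolute constant.

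\xhdr{High-level discussion.}
We try out a price on a miniature copy of the market, which receives the same fraction of the items and of the agents. The revenue of the copy, scaled up, estimates what the price would earn overall. The strategy therefore never has to decide whether supply or demand is the bottleneck.

Prices are compared by successive elimination on a geometric grid, which is refined whenever at most two prices remain. Regularity has two consequences here. If three grid prices perform alike, they are all close to optimal. Moreover, only a constant number of refinements can occur at any one level of accuracy.

To avoid logarithmic factors, we let the confidence of a test depend only on the fraction of the market that it uses. The strategy then discards the best price with non-negligible probability, and the analysis must continue past such errors. We show that errors typically occur only in large tests. By that time the strategy has found an interval of good prices, and it stays near them.

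\xhdr{Contributions.}
Our main result is the following.

\begin{theorem}\label{thm:main}
There is a deterministic detail-free pricing strategy whose expected revenue is at least $\OPT-O(\sqrt{\OPT})$, for all $1\le k\le n$ and every regular demand distribution. In particular, its regret is $O(\sqrt k)$.
\end{theorem}

The theorem needs no smoothness or curvature assumption. It is informative however large $n$ is compared with $k$, and its rate is optimal for every ratio $k/n$.

\begin{theorem}\label{thm:LB}
For all $n\ge k\ge k_0$, every detail-free pricing strategy has regret $\Omega(\sqrt k)$ on some regular demand distribution.
\end{theorem}

Without regularity the optimal exponent is known to be $\frac23$~\cite{BDKS,BwK}. One would like a single strategy with both rates. Babaioff et al.\ could not obtain one. They gave a family with regret $\tilde O(c_F k^{1-\gamma})$ on regular distributions (for small $k/n$) and $\tilde O(k^{2\gamma})$ in general, where $\gamma\in[\frac13,\frac12]$. We show that the two rates are incompatible, and we find the optimal compromise.

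\begin{theorem}\label{thm:tradeoff}
Let $n\ge k\ge k_0$.
\begin{itemize}
\item[(a)] For each $B\in[\sqrt k,k^{2/3}]$ there is a randomized detail-free pricing strategy with regret $O(B)$ on every regular distribution and $O(k/\sqrt B)$ on every distribution.
\item[(b)] For each $B\in[1,k/5000]$, a detail-free pricing strategy with regret at most $B$ on every regular distribution has regret $\Omega(k/\sqrt B)$ on some distribution.
\end{itemize}
\end{theorem}

For example, regret $O(\sqrt k)$ on regular distributions is compatible with $O(k^{3/4})$ in general, and with no better rate.

\section{Related Work}

\xhdr{Dynamic pricing with limited supply.}
Besbes and Zeevi~\cite{BZ09} studied a continuous-time model that corresponds to $k=\Theta(n)$. In that regime Wang, Deng and Ye~\cite{WDY} obtained regret $O(\sqrt n\log^{4.5}n)$, and Lei, Jasin and Sinha~\cite{LJS} reached the rate $\sqrt n$ with a method based on bisection. These results impose smoothness and curvature conditions on demand, and their constants depend on those conditions and on $k/n$. To our knowledge, $O((k\log n)^{2/3})$ was the best bound valid for all regular distributions and all $k\le n$, up to logarithmic factors. For monotone hazard rate distributions, \cite{BDKS} also gives the bound $O(k^{3/4}\,\mathrm{polylog}\,k)$, which is free of $n$. For arbitrary distributions, Badanidiyuru, Kleinberg and Slivkins~\cite{BwK} obtained regret $\tilde O(k^{2/3})$ using bandits with knapsacks.

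\xhdr{Unlimited supply.}
Kleinberg and Leighton~\cite{KL03} treated the case $k=n$. For regular distributions, Singla and Wang~\cite{SW24} proved regret $O(\sqrt n\log n)$ by showing that the revenue function is single-peaked and concave below its peak. This is the closest result to Theorem~\ref{thm:main}, which improves on it even for $k=n$. Paes Leme et al.~\cite{LSTW} studied the number of pricing queries needed to find a good price. Their ``relative flatness'' property is a precursor of Claim~\ref{cl:geom}(b), and their lower bound gives the case $k=n$ of Theorem~\ref{thm:LB}.

\xhdr{Other work.}
Our search combines successive elimination~\cite{EMM} with the three-point method for convex bandits of Agarwal et al.~\cite{AFHKR}. Tying the confidence level to the fraction of the horizon used is an idea of Audibert and Bubeck~\cite{AB09}. For convex functions of one variable, Carpentier et al.~\cite{CRTA} give a sharp bound on the error of the final recommendation, rather than on cumulative regret. Section~\ref{sec:general} uses the Lagrangian method of Immorlica et al.~\cite{ISSS}. Theorem~\ref{thm:tradeoff}(b) combines the construction of~\cite{KL03} with the type of argument used for adaptation to unknown smoothness in~\cite{LC18,Had19}. One case of Theorem~\ref{thm:LB} adapts a multi-secretary construction with a rare middle type, as in Arlotto and Gurvich~\cite{AG19}.

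\section{Preliminaries}

Let $\rho=k/n$. Let $S(p)=\Pr_{v\sim F}[v\ge p]$ be the \emph{sales rate} and $R(p)=pS(p)$ the \emph{revenue function}. The price $\infty$ has $S=R=0$.

We call $F$ \emph{Myerson-regular} if $1/S$ is convex on $[0,1]$, with $1/0=\infty$. This is the usual condition that virtual values are non-decreasing (see~\cite{Ewe13}), and it includes all monotone hazard rate distributions. We call $F$ \emph{price-concave} if $R$ is concave on $\{p:S(p)>0\}$. The definition of regularity in~\cite{BDKS} is worded as the second condition, while the benchmark comparison there uses the first. Neither condition implies the other, so we call $F$ \emph{regular} if it satisfies at least one. Our lower bounds hold for each of the two classes separately. We do not require differentiability, and our hard instances have atoms.

\xhdr{Benchmarks comparison.}
As in~\cite{BDKS}, the revenue of a fixed price is approximated by
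\[
\nu(p)=p\min(k,\,nS(p)),\qquad\text{and we let}\quad V=\max_{p\in[0,1]}\nu(p)\le k .
\]
The maximum exists because $S$ is upper semicontinuous. We also use the ex ante relaxation
\[
U=n\cdot\sup\{\E_{p\sim\pi}R(p):\ \E_{p\sim\pi}S(p)\le\rho\}\le k,
\]
where $\pi$ ranges over distributions on $[0,1]\cup\{\infty\}$.

\begin{lemma}\label{lm:bench}
For every $F$ we have $\OPT\le U$. If $F$ is regular, then $U\le V$.
\end{lemma}

The lemma is essentially known~\cite{Yan11,Ala14}; see Appendix~\ref{app:bench}.

\section{The main technical result: Theorem~\ref{thm:main}}

Throughout this section $F$ is regular. We assume $V>0$, since otherwise there is nothing to prove.

\subsection{Our pricing strategy}

A \emph{batch} with price $p$ and integer \emph{quota} $m\ge1$ takes the next $\lfloor m/\rho\rfloor$ agents. It offers them $p$ until $m$ items are sold, and $\infty$ after that. Any sequence of batches whose quotas add up to $k$ is feasible. If a batch earns $Y$, we use
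\[
\hat\psi(p)=\sqrt{kY/m}\qquad\text{as an estimate of}\qquad \psi(p)=\sqrt{\nu(p)} .
\]
The square root makes the size of the estimation error independent of the unknown $V$.

We measure the distance between prices by $d(p,q)=|\log_2(p/q)|$, and the \emph{length} of an interval is the distance between its endpoints. For $e\ge0$ define
\[
h_e=2^{-e},\qquad \Gamma_e=\{2^{-ih_e}:\ i=0,1,2,\dots\}.
\]
These grids are nested. Our strategy, $\GE$, is given as Mechanism~\ref{alg}. In epoch $e$ it keeps a set $A\subseteq\Gamma_e$ of \emph{active} prices. The set is infinite at first, but only finitely many prices receive a positive quota at any time.

\begin{algorithm}[h]
\caption{Pricing strategy $\GE$ for $n$ agents and $k$ items}\label{alg}
\begin{algorithmic}[1]
\STATE $A\gets\Gamma_0$.
\FOR{epoch $e=0,1,2,\dots$}
\STATE $m\gets1$.
\REPEAT
\STATE Give each $p\in A$ the quota $m_p=\lfloor mw_p\rfloor$, where $w_p=\sqrt{p/\max A}$.
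\STATE If this brings the total of all quotas so far to $k$ or more, lower the $m_p$ so that the total is exactly $k$, run these batches, and halt.
\STATE Run a batch for each $p\in A$ with $m_p\ge1$, and compute $\hat\psi(p)$. If $m_p=0$, let $\hat\psi(p)=0$.
\STATE Remove from $A$ each $p$ with $\hat\psi(p)<\max_{q\in A}\hat\psi(q)-3(k/m)^{3/4}$.
\STATE $m\gets2m$.
\UNTIL{$|A|\le2$}
\STATE $A\gets\{p\in\Gamma_{e+1}:\ d(p,q)\le h_e\text{ for some }q\in A\}$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

One iteration of the inner loop is a \emph{pass}. Its \emph{size} is $\beta=m/k$ and its \emph{radius} is $r(\beta)=\beta^{-3/4}$. Every pass other than the one that halts is \emph{complete}. We say that an epoch \emph{ends} when it reaches line 11. The following facts are immediate.
\begin{itemize}
\item A complete pass of size $\beta$ uses quota at least $\beta k$. So there are at most $1/\beta$ complete passes of size at least $\beta$. Complete passes have size at most $1$, and the last pass has size at most $2$.
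\item Every pass starts with at least three active prices.
\item In every pass, $\sum_{p\in A}w_p\le\sum_{p\in A}\sqrt{w_p}\le10$. In epoch $0$ this is because $\sum_{i\ge0}2^{-i/4}<7$. In later epochs $|A|\le10$.
\end{itemize}

\subsection{Analysis of the pricing strategy}

We prove a bound that holds at all times, because Section~\ref{sec:tradeoff} needs it. Consider a batch with quota $m$ that has seen $s$ agents and sold $X_s$ items. Its \emph{progress} is $\max(X_s,\rho s)\le m$ while it has agents left, and $m$ once it is finished. Let $Z_t$ be the total progress of all batches after $t$ agents, and let $Y_t$ be the total revenue. At that time at most $Z_t$ items and $Z_t/\rho$ agents have been used. Each agent increases $Z_t$ by at most $2$, and $Z_t=k$ when the strategy halts.

\begin{lemma}\label{lm:main}
$\GE$ satisfies $\E\big[\max_{t\ge0}\,(\tfrac Vk Z_t-Y_t)\big]=O(\sqrt V)$.
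\end{lemma}

The lemma shows that the expected revenue is at least $\max(0,V-C\sqrt V)$ for an absolute constant $C$. This expression is non-decreasing in $V$, and $\OPT\le V$. So Theorem~\ref{thm:main} follows.

\xhdr{Gaps.}
Fix a maximizer $p^*$ of $\nu$. The \emph{gap} of a price is $\Delta(p)=\sqrt V-\psi(p)$. Let
\[
L(\eps)=\{p\in(0,1]:\Delta(p)\le\eps\}.
\]
The \emph{bracket points} of $\Gamma_e$ are its largest element that is at most $p^*$ and its smallest element that is at least $p^*$. Let $b_e$ be a bracket point with the smaller gap. The next claim, proved in Appendix~\ref{app:regular}, is all that the analysis uses about regularity.

\begin{claim}\label{cl:geom}
\begin{itemize}
\item[(a)] $\Delta$ is non-increasing on $(0,p^*]$ and non-decreasing on $[p^*,1]$. Hence each $L(\eps)$ is an interval, and $b_e$ minimizes $\Delta$ over $\Gamma_e$.
\item[(b)] If $u\in\Gamma_e$ is not a bracket point, then $\Delta(u)\ge\frac65\Delta(b_e)$.
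\item[(c)] If $u\in\Gamma_e$ is not a bracket point and $\Delta(u)\le60r$ for some $r>0$, then $L(r)$ contains a closed interval of length $h_{e+9}$.
\end{itemize}
\end{claim}

\xhdr{High-probability events.}
We need two properties of a batch. They are proved in Section~\ref{sec:conc}.

\begin{claim}\label{cl:batch}
Consider a batch with price $p$ and quota $m$, and let $v=\nu(p)/k$.
\begin{itemize}
\item[(a)] For $x\ge0$, we have $\Pr\big[|\hat\psi(p)-\psi(p)|>(1+x)\sqrt{pk/m}\,\big]\le2e^{-x^2}$.
\item[(b)] Let $\zeta\ge0$ be the largest value, during the batch, of $v$ times its progress minus its revenue so far. Then $\E\zeta\le3\sqrt{vm}$.
\end{itemize}
\end{claim}

A complete pass of size $\beta$ is \emph{accurate} if $|\hat\psi(p)-\psi(p)|\le r(\beta)$ for all active $p$, and \emph{inaccurate} otherwise. Let $\beta_0$ be the smallest size of an inaccurate pass and put $Q=1/\beta_0$. If there is no inaccurate pass, put $Q=1$.

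\begin{claim}\label{cl:Q}
$\E[Q^5]=O(1)$.
\end{claim}

\begin{proof}
Condition on the history before a complete pass of size $\beta$, and note that $p\le w_p^2$ for all $p\in A$. If $m_p=0$, then $w_p<1/m$. In this case $\psi(p)^2\le kp\le kw_p<1/\beta\le r(\beta)^2$, so the estimate $0$ is within the radius.

If $m_p\ge1$, then $m_p\ge mw_p/2$, so $pk/m_p\le2w_p/\beta$. Put $a=\beta^{-1/4}(2w_p)^{-1/2}$. By Claim~\ref{cl:batch}(a), the error at $p$ exceeds $r(\beta)$ with probability at most
\[
2e^{-(a-1)_+^2}=O(a^{-32})=O(\beta^8w_p).
\]
So the pass is inaccurate with probability $O(\beta^8)$. There are at most $1/\beta$ complete passes of size $\beta$, and hence $\Pr[\beta_0=\beta]=O(\beta^7)$. The sizes form a geometric sequence, so $\E[Q^5]\le1+\sum_{\beta\le1}O(\beta^2)=O(1)$.
\end{proof}

Define the \emph{cost} of a pass of size $\beta$ to be
\[
\beta\sup_{p\in A}\Delta(p)+\sqrt\beta,
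\]
where $A$ is the active set at the start of the pass. We now show that in every execution the total cost is $O(Q^5)$.

\xhdr{Single-pass analysis.}
Consider an accurate pass with radius $r$, and let $\phi$ be the smallest gap of an active price. The rule in line 8 gives:
\begin{equation}\label{eq:pass}
\text{active prices with }\Delta\le\phi+r\text{ survive, and all survivors have }\Delta\le\phi+5r .
\end{equation}
We will also use that $r(\beta/2)\le2r(\beta)$, and that every gap is at most $\sqrt k\le r(1/k)$.

\begin{claim}\label{cl:persist}
Let $e\ge1$. Suppose that $L(\eps)$ contains a survivor of epoch $e-1$ and a closed interval of length $4h_e$. Then epoch $e$ does not end with a pass of radius at least $\eps$, provided its passes up to and including that one are accurate.
\end{claim}

\begin{proof}
The interval $L(\eps)$ extends at least $2h_e$ to one side of the survivor. So it contains the survivor and its two nearest neighbors in $\Gamma_e$ on that side. These three prices are active at the start of epoch $e$. By~\eqref{eq:pass} they survive every accurate pass of radius at least $\eps$. Radii decrease within an epoch, so the claim follows.
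\end{proof}

Call a pass \emph{early} if all passes before it are accurate. The first inaccurate pass, if there is one, is early.

\begin{claim}\label{cl:early}
Consider an early pass in epoch $e$ with radius $r$. At its start, $b_e$ is active and all active prices have gap at most $60r$. Moreover, $L(r)$ contains a closed interval of length $h_{e+9}$.
\end{claim}

\begin{proof}
The price $b_0$ is active initially. If $b_e$ is active, it survives every accurate pass of epoch $e$, by~\eqref{eq:pass}. The bracket points of $\Gamma_{e+1}$ lie between those of $\Gamma_e$, and hence within distance $h_e$ of $b_e$. So $b_{e+1}$ is activated in line 11. This proves the first assertion by induction.

In the first pass of an epoch $L(r)=(0,1]$, and the other two assertions are trivial. Otherwise, apply~\eqref{eq:pass} to the preceding pass. It shows that all active prices have gap at most $\Delta(b_e)+10r$. There are at least three of them, so one of them, $u$, is not a bracket point. By Claim~\ref{cl:geom}(b),
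\[
\tfrac65\Delta(b_e)\le\Delta(u)\le\Delta(b_e)+10r .
\]
Thus $\Delta(b_e)\le50r$, and all active gaps are at most $60r$. Finally, apply Claim~\ref{cl:geom}(c) to $u$.
\end{proof}

\xhdr{Analyzing the total cost.}
We treat the early passes and the remaining passes separately.

\begin{claim}\label{cl:cost1}
The early passes have total cost $O(1)$.
\end{claim}

\begin{proof}
Call an epoch \emph{clean} if it ends and no inaccurate pass occurs in it or before it. Suppose that clean epochs $e$ and $e'\ge e+11$ end with passes of the same radius $r$. By Claim~\ref{cl:early}, $L(r)$ contains a closed interval of length $h_{e+9}\ge4h_{e'}=2h_{e'-1}$. Therefore $L(r)$ contains a point of $\Gamma_{e'-1}$, and so it contains $b_{e'-1}$. This price survived epoch $e'-1$. We obtain a contradiction with Claim~\ref{cl:persist}. Hence at most $11$ clean epochs end with a pass of any given size.

An early pass of size $\beta$ lies either in a clean epoch that ends with a size in $[\beta,1]$, or in the first epoch that is not clean. Each epoch has at most one pass of each size. So there are $O(\log(4/\beta))$ early passes of size $\beta$. By Claim~\ref{cl:early}, each costs at most $60\beta^{1/4}+\sqrt\beta$. Summing over the sizes $\beta=2^j/k\le2$ gives $O\big(\sum_\beta\beta^{1/4}\log(4/\beta)\big)=O(1)$.
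\end{proof}

\begin{claim}\label{cl:cost2}
The passes that are not early have total cost $O(Q^5)$.
\end{claim}

\begin{proof}
Suppose the first inaccurate pass occurs in epoch $e_1$. Its radius is at most $r(\beta_0)\le Q$. By Claim~\ref{cl:early}, all prices active at its start have gap at most $60Q$. So the rest of epoch $e_1$ costs $O(Q)$. There are at least three such prices, so
\begin{equation}\label{eq:wide}
L(60Q)\text{ contains a closed interval of length }2h_{e_1}.
\end{equation}

For each later epoch $e$, let $\phi_e$ be the smallest gap among the survivors of epoch $e-1$. These survivors are active at the start of epoch $e$, and $\phi_{e_1+1}\le60Q$. We claim that in a pass of size $\beta$ in epoch $e$, every active $p$ satisfies
\begin{equation}\label{eq:late}
\Delta(p)\le\phi_e+10\,r(\beta'),\qquad\text{where }\beta'=\min(\beta,\beta_0).
\end{equation}
This is trivial if $\beta'=1/k$. Otherwise, the passes of this epoch with size at most $\beta'/2$ are accurate. They preserve the smallest active gap, and~\eqref{eq:pass} applied to the last of them gives~\eqref{eq:late}.

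If epoch $e$ has no inaccurate pass, then $\phi_{e+1}\le\phi_e$. If it has one, then $\phi_{e+1}\le\phi_e+10Q$ by~\eqref{eq:late}. There are at most $1/\beta_0=Q$ inaccurate passes in total. Hence $\phi_e\le\eps$ for all $e>e_1$, where $\eps=70Q^2$.

Every complete pass of radius at least $\eps$ has size less than $\beta_0$, and so is accurate. By~\eqref{eq:wide} and Claim~\ref{cl:persist}, an epoch $e>e_1$ can end only with a pass of radius less than $\eps$. Such a pass has size greater than $\eps^{-4/3}$, so there are at most $\eps^{4/3}+1$ epochs after $e_1$. By~\eqref{eq:late}, each of them costs at most
\[
\textstyle\sum_{\beta\le2}\big(\beta(\eps+10Q)+10\beta^{1/4}+\sqrt\beta\big)=O(\eps).
\]
The total is $O(\eps^{7/3})=O(Q^5)$.
\end{proof}

\xhdr{Analyzing the total revenue.}
At any time, $\frac VkZ_t-Y_t$ is at most the sum, over all batches in the execution, of the non-negative quantities $\frac{m_p}k(V-\nu(p))+\zeta$. In a pass of size $\beta$ we have $m_p/k\le\beta w_p$. We also have $V-\nu(p)\le2\sqrt V\Delta(p)$. By Claim~\ref{cl:batch}(b), the expected contribution of a pass, given the history before it, is at most
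\[
\sum_{p\in A}\Big(2\sqrt V\,\beta w_p\Delta(p)+3\sqrt{V\beta w_p}\Big)\le30\sqrt V\cdot(\text{cost of the pass}).
\]
The expected total cost is $O(1)$ by Claims~\ref{cl:Q}, \ref{cl:cost1} and~\ref{cl:cost2}. This proves Lemma~\ref{lm:main}.

\subsection{Concentration inequalities and the proof of Claim~\ref{cl:batch}}\label{sec:conc}

Let $X$ be binomial with mean $\mu>0$. The Chernoff bound says that $\Pr[X\ge y]$ for $y\ge\mu$, and $\Pr[X\le y]$ for $0\le y\le\mu$, are at most $\exp(-(y\ln(y/\mu)-y+\mu))$. From $\ln z\le z-1$ we get $y\ln(y/\mu)\ge2y-2\sqrt{y\mu}$. This yields an inequality that goes back to Okamoto~\cite{Oka59}, and that is trivial for $\mu=0$:
\begin{equation}\label{eq:sqrt}
\Pr\big[|\sqrt X-\sqrt\mu|>x\big]\le2e^{-x^2}.
\end{equation}

\begin{proof}[Proof of Claim~\ref{cl:batch}]
Write $N=\lfloor m/\rho\rfloor$ and $S=S(p)$, so that $v=p\min(1,S/\rho)$.

(a) Let $X$ be the number of agents in the batch with value at least $p$. Its mean is $\mu=NS$. The number $\mu_0=mS/\rho$ lies in $[\mu,\mu+1]$, and
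\[
\hat\psi(p)=\sqrt{pk/m}\,\sqrt{\min(m,X)},\qquad \psi(p)=\sqrt{pk/m}\,\sqrt{\min(m,\mu_0)} .
\]
So the error is at most $\sqrt{pk/m}\,(|\sqrt X-\sqrt\mu|+1)$. Now apply~\eqref{eq:sqrt}.

(b) Let $\tau$ be the time of the $m$-th sale, or $N$ if there is none. Let $\xi=\max_{s\le\tau}|X_s-sS|$. By Doob's inequality and Wald's identities,
\[
\E\xi^2\le4S\,\E\tau=4\,\E X_\tau\le4\min(m,NS)\le4vm/p .
\]
For $s\le\tau$ we have $vX_s\le pX_s$ and $v\rho s\le pSs\le pX_s+p\xi$. After the $m$-th sale the revenue is $pm\ge vm$. Finally, $m\le\rho N+1$, so setting the progress to $m$ at the end adds at most $v$. Thus $\zeta\le p\xi+v$. Since $p,v\le1\le m$, we get $\E\zeta\le2\sqrt{pvm}+v\le3\sqrt{vm}$.
\end{proof}

\section{Arbitrary distributions: proof of Theorem~\ref{thm:tradeoff}(a)}\label{sec:tradeoff}

We run $\GE$ while monitoring its revenue. If the revenue falls short, we switch to a strategy that needs no regularity.

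\subsection{A fallback strategy}\label{sec:general}

We need the bound of~\cite{BwK} without its logarithmic factors.

\begin{lemma}\label{lm:general}
There is a randomized detail-free pricing strategy whose expected revenue is at least $U-O(k^{2/3})$, for all $k\le n$ and every $F$.
\end{lemma}

We group the agents so that there are only $O(k)$ decisions, and then use the Lagrangian method of~\cite{ISSS} with two standard algorithms.

\begin{fact}[\cite{AB09,ZS21}]\label{f:mab}
Consider a bandit problem with $K$ arms, $T$ steps and payoffs $g_t(\cdot)$ in a fixed bounded interval, where $g_t$ may depend on the history before step $t$. There is an algorithm whose choices $i_t$ satisfy $\E\sum_t(g_t(i)-g_t(i_t))=O(\sqrt{KT})$ for each arm $i$.
\end{fact}

\begin{fact}[\cite{Zin03}]\label{f:ogd}
Let $x_1,\dots,x_T\in[-1,1]^2$. Let $\lambda_1=0$, and let $\lambda_{t+1}$ be the projection of $\lambda_t+x_t/\sqrt T$ onto $[0,4]^2$. Then $\sum_{t\le\tau}\lambda_t\cdot x_t\ge\lambda\cdot\sum_{t\le\tau}x_t-O(\sqrt T)$ for all $\tau\le T$ and $\lambda\in[0,4]^2$.
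\end{fact}

\begin{proof}[Proof of Lemma~\ref{lm:general}]
Let $\ell=\lceil n/k\rceil$, $K=\lceil k^{1/3}\rceil$ and $T=2k$. A \emph{trial} of price $p$ offers $p$ to successive agents until one buys or $\ell$ have declined. Its consumption is $c=(c^1,c^2)$, where $c^1$ is the number of items sold and $\ell c^2$ is the number of agents used. Write $\bar c_p$ for its mean. We always have $c^1+c^2\ge1$, and Wald's identity gives $\bar c_p^1=\ell S(p)\,\bar c_p^2$. The budgets are $\kappa=(k,n/\ell)$, and both lie in $[T/4,T/2]$.

The arms are the prices $1/K,2/K,\dots,1$ and a null arm with $c=0$. In step $t$, the algorithm of Fact~\ref{f:mab} picks an arm $p_t$, and we run a trial with consumption $c_t$. We put $x_t=c_t-\kappa/T$, report the payoff $g_t(p_t)=p_tc_t^1-\lambda_t\cdot x_t$, and update $\lambda_t$ as in Fact~\ref{f:ogd}. We stop after step $\tau$, which is the first step that leaves less than one unit of some budget, or $T$ if there is no such step. All later payoffs are defined to be zero.

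Take any $\pi$ that is feasible in the definition of $U$. Round each price $p\ge1/K$ with $S(p)>0$ down to an arm $p'$, and keep it with probability $S(p)/S(p')$. Send all remaining probability to $\infty$. The resulting distribution $\pi'$ is feasible, and $n\,\E_{\pi'}R\ge W:=n\,\E_\pi R-k/K$. For each non-null arm let $y_p=n\pi'(p)/(\ell\bar c_p^2)$. Then
\[
\textstyle\sum_py_p\bar c_p\le\kappa,\qquad\sum_py_p\,p\,\bar c^1_p\ge W,\qquad\sum_py_p\le\kappa^1+\kappa^2\le T .
\]
So $y/T$, completed by the null arm, is a distribution over arms. Its conditional expected payoff is at least $W/T$ in every step $t\le\tau$. Fact~\ref{f:mab} gives
\[
\textstyle\E\sum_{t\le\tau}g_t(p_t)\ge\E[\tau]\,W/T-O(\sqrt{KT}).
\]

If $\tau<T$, then less than one unit of some budget $\kappa^i$ is left. Apply Fact~\ref{f:ogd} with $\lambda$ equal to $T/\kappa^i$ in coordinate $i$ and $0$ in the other. This gives $\sum_{t\le\tau}\lambda_t\cdot x_t\ge T-\tau-O(\sqrt T)$. If $\tau=T$, the same bound follows with $\lambda=0$. The revenue equals $\sum_{t\le\tau}(g_t(p_t)+\lambda_t\cdot x_t)$, and $W\le T$. So its expectation is at least $W-O(\sqrt{KT})=n\,\E_\pi R-O(k^{2/3})$.
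\end{proof}

\subsection{Combining the two strategies}

Let $u=U/k$, $\eps=B^{-1/2}$ and $k_1=\lfloor B^{3/2}/2\rfloor\le k/2$. An instance with $m$ items and $\lfloor m/\rho\rfloor$ agents has ex ante value at least $um-1$. So the fallback strategy earns $um-O(m^{2/3})$ on it in expectation. The combined strategy has three stages.
\begin{enumerate}
\item Run the fallback strategy with $k_1$ items and $\lfloor k_1/\rho\rfloor$ agents. Let $Y'$ be its revenue, and put $\hat u=Y'/k_1\le1$.
\item Run $\GE$, with the original parameters $k$ and $n$, on the next agents. Interrupt it as soon as $Z_t\ge k-k_1-2$ or $\hat uZ_t-Y_t>\eps k$. Call the second event an \emph{alarm}. Let $Z$ and $Y$ be the progress and the revenue at the interruption.
\item After an alarm, run the fallback strategy with $k_3=\lfloor k-k_1-Z\rfloor$ items and $\lfloor k_3/\rho\rfloor$ agents.
\end{enumerate}
Progress grows by at most $2$ per agent, so $Z\le k-k_1$ and the strategy is feasible.

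\begin{claim}\label{cl:uhat}
$\E[(\hat u-u)_+^2]\le4/k_1$ and $\E[(u-\hat u)_+]=O(\eps)$.
\end{claim}

\begin{proof}
Let $p_t$ and $X_t$ be the prices and the sale indicators of the agents in stage 1. Put $M=\max(k_1,\sum_tS(p_t))$. Giving mass $\rho/M$ to each $p_t$, and the rest to $\infty$, is feasible in the definition of $U$. Hence $\sum_tR(p_t)\le uM$. Since $\sum_tX_t\le k_1$, it follows that
\[
\textstyle Y'\le uk_1+\big|\sum_t(X_t-S(p_t))\big|+\big|\sum_t(p_tX_t-R(p_t))\big| .
\]
Both sums are martingales with second moment at most $\E\sum_tS(p_t)\le k_1$. This proves the first bound. For the second, write $(u-\hat u)_+=(u-\hat u)+(\hat u-u)_+$. The two terms have expectations at most $O(k_1^{-1/3})$ and $O(k_1^{-1/2})$, and both bounds are $O(\eps)$.
\end{proof}

Charge each stage against $u$ times the supply allotted to it. Since $k_1^{2/3}\le B$, the regret is at most
\begin{equation}\label{eq:three}
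O(B)+\E[uZ-Y]+O(k^{2/3})\Pr[\text{alarm}].
\end{equation}
For any $F$, the interruption rule gives $uZ-Y\le(u-\hat u)_+k+\eps k+2$. Also $B\le k^{2/3}\le\eps k$. So~\eqref{eq:three} is $O(\eps k)=O(k/\sqrt B)$.

Now let $F$ be regular, so that $u\le V/k$. By Lemma~\ref{lm:main}, the middle term of~\eqref{eq:three} is $O(\sqrt k)$. An alarm requires $\hat u-u>\eps/2$ or $\max_t(uZ_t-Y_t)>\eps k/2$. By Claim~\ref{cl:uhat}, Lemma~\ref{lm:main} and Markov's inequality,
\[
\Pr[\text{alarm}]=O\Big(\frac1{k_1\eps^2}+\frac1{\eps\sqrt k}\Big)=O\big(B^{-1/2}+\sqrt{B/k}\big).
\]
Since $B\ge\sqrt k$, this is $O(B/k^{2/3})$. So~\eqref{eq:three} is $O(B)$, which completes the proof.

\section{Lower Bounds}

Call $F$ \emph{slack} if $R$ attains its maximum $R^*$ at a price with sales rate at most $\rho/2$. The number $X$ of agents willing to pay this price has mean $\mu\le k/2$, and so $\E(X-k)_+\le\mathrm{Var}(X)/(4(k-\mu))\le1$. Hence $\OPT\ge nR^*-1$. A strategy that offers prices $p_1,\dots,p_n$ therefore has regret at least
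\begin{equation}\label{eq:slack}
\textstyle\E\sum_t(R^*-R(p_t))-1 .
\end{equation}
We use the chain rule for KL-divergence, Pinsker's inequality, and the bound $\mathrm{KL}(a\,\|\,b)\le\frac{(a-b)^2}{b(1-b)}$ for Bernoulli distributions.

\begin{proof}[Proof of Theorem~\ref{thm:LB}]
Let $\eps=c/\sqrt k$ for a small constant $c$. Suppose we have two slack distributions $F_\pm$ such that, at every price $p$,
\begin{itemize}
\item[(i)] the KL-divergence between the two sale indicators is $O(\rho\eps^2)$;
\item[(ii)] $(R_+^*-R_+(p))+(R_-^*-R_-(p))=\Omega(\rho\eps)$.
\end{itemize}
By (i), the two distributions of the entire history have total variation distance at most $\frac12$. By (ii) and~\eqref{eq:slack}, the two regrets then add up to $\Omega(n\rho\eps)-2=\Omega(\sqrt k)$. This argument covers the first two of the following three cases.

\emph{Price-concave distributions, any $n$.} Let $R_\pm(p)=\frac\rho8\min\{4p,\,1\pm\eps(p-\frac14)\}$. These functions are concave. The sales rates on $(0,1]$ are non-increasing, lie in $[\rho/16,\rho/2]$, and differ by $O(\rho\eps)$. This gives slackness and (i). For (ii), note that $R_++R_-\le\frac\rho4$, while $R_+^*+R_-^*=\frac\rho4+\frac{3\rho\eps}{32}$.

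\emph{Myerson-regular distributions, $n<2k$.} Let $1/S_\pm(p)=1+6p+(2\pm\eps)(p-\frac12)_+$, which is convex. For $p\le\frac12$ the two distributions agree, and $R_\pm(p)\le\frac18$. For $p\ge\frac12$ we have $1/R_\pm(p)=8\pm\eps(1-\frac1{2p})$, and the sales rates lie in $[\frac19,\frac14]$ and differ by $O(\eps)$. Since $\rho>\frac12$, this gives slackness and (i). For (ii), note that $R_++R_-\le\frac14+O(\eps^2)$, while $R_+^*+R_-^*\ge\frac14+\frac\eps{128}$.

\emph{Myerson-regular distributions, $n\ge2k$.} Here one distribution suffices, even if the seller knows it. Let $\eta=\rho/\sqrt k$ and
\[
\frac1{S(p)}=\max\Big\{1,\ \frac{2p-1}\rho,\ \frac p{\rho+\eta/2}\Big\},
\]
which is convex. As a function of the sales rate $q$, the revenue is $\min\{q,\frac{\rho+q}2,\rho+\frac\eta2\}$. So an agent's virtual value is $1$ with probability $\rho$ (a \emph{high} agent), $\frac12$ with probability $\eta$ (a \emph{middle} agent), and $0$ otherwise. By Myerson's theorem~\cite{Mye81}, $\OPT$ is the expected sum of the $k$ largest virtual values. A pricing strategy earns at most the expected sum of the virtual values of its buyers. Call the difference between these two sums the \emph{loss}; it is never negative.

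Let $H_1,M_1$ count the high and middle agents among the first $\lfloor n/2\rfloor$, and let $H_2,M_2$ count those among the rest. Consider the events
\begin{gather*}
\mathcal E=\{|H_1-k/2|\le\sqrt k,\ \ \sqrt k/4\le M_1\le\sqrt k\},\\
\mathcal E_+=\{H_2\ge k/2+\sqrt k\},\qquad\mathcal E_-=\{H_2+M_2\le k/2-2\sqrt k\}.
\end{gather*}
By Chebyshev's inequality, $\Pr[\mathcal E]=\Omega(1)$. Both $H_2$ and $H_2+M_2$ are binomial with mean $k/2+O(\sqrt k)$ and variance $\Theta(k)$. By the Berry--Esseen theorem, $\Pr[\mathcal E_\pm]=\Omega(1)$.

Let $D$ be the number of middle agents in the first half who buy. On $\mathcal E\cap\mathcal E_+$ there are at least $k$ high agents, so the loss is at least $D/2$. On $\mathcal E\cap\mathcal E_-$ there are at most $k$ high and middle agents in total, so the loss is at least $(M_1-D)/2$. The events $\mathcal E_\pm$ are disjoint and independent of the first half. Hence the regret is $\Omega(\E[M_1\mathbf 1_{\mathcal E}])=\Omega(\sqrt k)$.
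\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}(b)]
Let $\eps=c/\sqrt B$ for a small constant $c\le\frac18$. Define $F_0$ by
\[
R_0(p)=\min\big\{p,\ \tfrac\rho8\big(1-\eps(p-\tfrac14)_+\big)\big\}.
\]
This function is concave. Also, $1/S_0$ is the maximum of the convex functions $1$, $8p/\rho$ and $8p/(\rho(1-\eps(p-\frac14)))$. So $F_0$ is regular in both senses. It is slack, with $R_0^*=R_0(\frac14)=\frac\rho8$. On $[\frac12,1]$ we have $\frac\rho8(1-\eps)\le R_0\le\frac\rho8(1-\frac\eps4)$.

Choose $J=\lfloor1/(8\eps)\rfloor\ge1/(16\eps)$ disjoint intervals $I_j=(x_j,x_j+4\eps]$ in $(\frac12,1]$, for $j=1,\dots,J$. Let $N_j$ be the number of agents offered a price in $I_j$. By~\eqref{eq:slack}, $\frac{\rho\eps}{32}\sum_j\E_0N_j\le B+1\le2B$. So some $j$ satisfies
\[
\E_0N_j\le1024\,B/\rho\le n/4 .
\]
Define $F_j$ by $S_j=S_0(x_j)$ on $I_j$ and $S_j=S_0$ elsewhere. It is slack, with
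\[
R_j^*=R_j(x_j+4\eps)\ge\tfrac\rho8(1-\eps)(1+4\eps)\ge\tfrac\rho8(1+\eps),
\]
whereas $R_j\le\frac\rho8$ outside $I_j$.

On $I_j$ the sales rates of $F_0$ and $F_j$ lie in $[\rho/16,\rho/4]$ and differ by $O(\rho\eps)$. So the KL-divergence of the history under $F_0$ from that under $F_j$ is $O(\rho\eps^2)\,\E_0N_j=O(c^2)$. For small $c$, the total variation distance is at most $\frac14$, and hence $\E_jN_j\le n/2$. By~\eqref{eq:slack}, the regret on $F_j$ is at least $k\eps/16-1=\Omega(k/\sqrt B)$.
\end{proof}

\section{Conclusions and open questions}

For regular demand, the minimax regret of dynamic pricing with limited supply is $\Theta(\sqrt k)$, whatever the number of agents. Theorem~\ref{thm:tradeoff} determines, up to constant factors, how much of this guarantee can be kept by a seller who also wants protection against irregular demand.

Several questions remain. Our constants are large, and we have not tried to optimize them. Theorem~\ref{thm:main} scales with $\OPT$, and it would be interesting to know whether the whole trade-off can be stated with $\OPT$ in place of $k$. Finally, our Myerson-regular lower bound for $n\ge2k$ relies on the benchmark being offline. We do not know the optimal regret against the best fixed price for this class when $n$ is much larger than $k$.

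\appendix

\section{Benchmark comparison}\label{app:bench}

\begin{proof}[Proof of Lemma~\ref{lm:bench}]
The inequality $\OPT\le U$ is the standard ex ante relaxation~\cite{Yan11,Ala14}. From one agent's point of view, a truthful and individually rational mechanism is a lottery over posted prices. Averaging these lotteries over the agents gives a feasible $\pi$, because at most $k$ items are sold.

Now let $F$ be regular and let $\pi$ be feasible. Put $s=\E_\pi S\le\rho$; we may assume $s>0$. It suffices to find a price $\bar p$ with $\nu(\bar p)\ge n\,\E_\pi R$.

If $F$ is Myerson-regular, let $\pi'$ have density $S/s$ with respect to $\pi$. Put $\bar p=\E_{\pi'}p=\E_\pi R/s$. By Jensen's inequality, $1/S(\bar p)\le\E_{\pi'}[1/S]\le1/s$. Hence $\nu(\bar p)\ge\bar p\,ns=n\,\E_\pi R$.

If $F$ is price-concave, let $\bar p=\E_\pi[\,p\mid S(p)>0\,]$. Jensen's inequality gives $R(\bar p)\ge\E_\pi R$. Since $S$ is non-increasing, $p$ and $S(p)$ have non-positive covariance given $S(p)>0$. Therefore $\E_\pi R\le\bar p\,s\le\bar p\rho$. Hence $\nu(\bar p)=n\min(\bar p\rho,R(\bar p))\ge n\,\E_\pi R$.
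\end{proof}

\section{Regular distributions}\label{app:regular}

For $p\in(0,1]$ let $G(p)=V/\nu(p)-1\in[0,\infty]$, and write $d(p)=d(p,p^*)$. Both notions of regularity imply the same growth property.

\begin{claim}\label{cl:star}
On each side of $p^*$, the ratio $G(p)/(1-2^{-d(p)})$ is non-decreasing in $d(p)$.
\end{claim}

\begin{proof}
The ratio equals $G(p)\max(p,p^*)/|p-p^*|$. In this proof, ``grows'' means that a quantity is non-decreasing as $p$ moves away from $p^*$.

Let $F$ be Myerson-regular. The function $pG(p)=V\max\{\frac1k,\frac1{nS(p)}\}-p$ is convex and non-negative, and it vanishes at $p^*$. So $pG(p)/|p-p^*|$ grows. Our ratio is this quantity times $\max(1,p^*/p)$, which also grows.

Let $F$ be price-concave. Where $S=0$ the ratio is infinite. Where $S>0$, the function $\nu=\min(kp,nR)$ is concave. So $(V-\nu(p))/|p-p^*|$ grows, and so do $1/\nu(p)$ and $\max(p,p^*)$. Our ratio is the product of these three quantities.
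\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:geom}]
We have $\Delta(p)=\sqrt V\,\delta(G(p))$, where
\[
\delta(g)=1-\frac1{\sqrt{1+g}}=\frac g{1+g+\sqrt{1+g}}
\]
is increasing. Since $S$ is non-increasing, we also have
\begin{equation}\label{eq:left}
\nu(p)\ge2^{-d(p)}V\qquad\text{for }p\le p^* .
\end{equation}

(a) By Claim~\ref{cl:star}, $G$ is non-decreasing in $d(p)$ on each side of $p^*$. Hence so is $\Delta$.

(b) Let $z$ be the bracket point on the same side of $p^*$ as $u$, and put $t=d(z)\le h_e\le1$. If $t=0$, then $\Delta(b_e)=0$ and we are done. Otherwise $d(u)\ge t+h_e\ge2t$, so Claim~\ref{cl:star} gives
\[
G(u)\ge\frac{1-2^{-2t}}{1-2^{-t}}\,G(z)=(1+2^{-t})\,G(z)\ge\tfrac32\,g,\qquad\text{where }g=G(b_e).
\]
Applying~\eqref{eq:left} to the lower bracket point shows that $g\le1$. So replacing $g$ by $\frac32g$ multiplies the denominator $1+g+\sqrt{1+g}$ by at most $\frac54$. Hence $\delta(\frac32g)\ge\frac65\delta(g)$.

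(c) Let $t=h_{e+9}$. By (a), it suffices to find a price $z\in(0,1]$ with $d(z)=t$ and $\Delta(z)\le r$. If $\sqrt V<120r$, take $z=2^{-t}p^*$. By~\eqref{eq:left},
\[
\Delta(z)\le(1-2^{-t/2})\sqrt V\le\tfrac t2\sqrt V\le r .
\]
Otherwise $\Delta(u)\le\sqrt V/2$. Then $G(u)\le3$, and so $G(u)\le6\Delta(u)/\sqrt V$. Take $z$ between $p^*$ and $u$ with $d(z)=t$. We have $1-2^{-t}\le t$ and $1-2^{-d(u)}\ge1-2^{-h_e}\ge h_e/2$. So Claim~\ref{cl:star} gives $G(z)\le2^{-8}G(u)$. Therefore
\[
\Delta(z)\le\tfrac12\sqrt V\,G(z)\le6\cdot2^{-9}\Delta(u)\le\tfrac{360}{512}\,r\le r.\qedhere
\]
\end{proof}

\end{document}
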